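\documentclass[preprint,aps,jmp,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Degenerate directions and unitarity of the boundary symmetry in four-dimensional BF theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Four-dimensional BF theory with a cosmological constant $\Lambda$ and the second Chern character is studied on a hypersurface with boundary, for any real simple Lie algebra. All degenerate directions of the presymplectic structure are determined at every solution. The remaining gauge transformations carry boundary charges, which obey a quadratic relation because the gauge symmetry is reducible. Simple modules satisfying this relation are constructed on every closed surface, a problem left open by Canepa, Cattaneo, Fila-Robattino, and Leupp. The main result concerns unitarity. Apart from one critical coupling, at which the presymplectic structure vanishes, the charges have a unitary representation satisfying the relation if and only if $\Lambda=0$ or the Lie algebra is compact. In particular, there is none for the Lorentz group with a cosmological constant. The obstruction is local and is not restricted to Fock representations.
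\end{abstract}

\maketitle

\section{Introduction}

When a gauge theory is restricted to a region with boundary, some gauge transformations stop being redundancies and acquire charges. A quantum theory of the region has to represent these charges by operators. If the gauge symmetry is reducible, the charges are also related to each other, and the relations must survive as operator equations. A mechanical example shows why this can be difficult. Take $n$ canonical pairs $(q_k,p_k)$, with each $q_k$ in a given representation of a Lie group. The generators obey the relation $J[X]=\sum_k p_k\cdot Xq_k$. For finite $n$ the Schr\"odinger representation realizes this relation for any group. For infinite $n$ and a compact group the sum still converges on Fock space, since each oscillator has an invariant ground state. A boost leaves no such state invariant and is not implementable on that space \cite{Shale}. This does not settle the matter, because infinitely many canonical pairs have many other representations.

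In this paper we settle the corresponding question for four-dimensional BF theory \cite{Horowitz}. Our starting point is the covariant canonical analysis \cite{CW,LW} of Mondrag\'on and Montesinos \cite{MM}. They gave sufficient conditions for gauge transformations to be degenerate directions, pointed out a boundary symmetry group, and traced the reducibility of the constraints to the Bianchi identities. The reduced phase space has since been described cohomologically \cite{CMR,Lysov} and by reduction in stages \cite{RS}. The classical algebra of boundary charges is also known \cite{GGGT,CC,Lang}, and it has been quantized in the Abelian case \cite{FV,CCFL}.

The closest work is that of Canepa, Cattaneo, Fila-Robattino, and Leupp \cite{CCFL}. They call the algebra of charges the free corner algebra, and its quotient by the relation $F=\Lambda B$ (in our conventions) the physical corner algebra. In the non-Abelian case they construct simple modules of the free algebra on the torus, find that these descend only trivially to the quotient, and ask whether modules of the physical algebra can be obtained by adapting the construction (see also Ref.~\cite{CFT}).

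We first replace the sufficient conditions of Ref.~\cite{MM} by a complete description of the degenerate directions. We then construct simple modules of the physical algebra for every simple Lie algebra, every closed surface, and every $\Lambda$. Our main result is the following criterion, stated precisely at the end of Sec.~\ref{Chern}: {\it the physical algebra has a unitary representation if and only if $\Lambda=0$ or the Lie algebra is compact}. Thus the two $SO(3,1)$ theories of Ref.~\cite{MM}, with and without cosmological constant, fall on opposite sides.

Several ideas are borrowed. The Fock construction of Sec.~\ref{Cosmo} uses the holomorphic polarization of Chern--Simons theory \cite{EMSS} and is a chiral version of the energy representation \cite{GGV,AHK}. For $\Lambda=0$ we use Shavgulidze's method for producing quasi-invariant measures \cite{Shav}, which has also been applied to three-dimensional corner symmetries \cite{NV}, and we implement it with Bony's paraproduct \cite{Bony}. The last step of the nonexistence proof is Furstenberg's argument about invariant measures on projective space \cite{Furst}. Other obstructions to noncompact internal symmetries are known \cite{DL,NS}. They concern vacuum or ground states, whereas no such state is assumed here.

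\section{BF theory}\label{Pure}

Let $\g$ be a real simple Lie algebra, $\la\,,\ra$ minus its Killing form, and $G$ its connected adjoint group, regarded as a closed group of matrices. The fields are a connection $A$ on the trivial bundle and a $\g$-valued 2-form $B$. They are defined on ${\cal M}=\Sigma\times\mathbb R$, where $\Sigma$ is compact, connected, and oriented. We keep $\Lambda$ in the general formulas of this section and set it to zero in the propositions.

The coupling $\Lambda$ may be any linear map of $\g$ that commutes with the adjoint action. Such maps are symmetric and form a field, which is $\mathbb R$ or $\mathbb C$, and is $\mathbb R$ for compact $\g$. In particular, $\Lambda$ is zero or invertible. For $\mathfrak{so}(3,1)$ these maps are the combinations of the identity and the internal dual $\ast$, so the cosmological term of Ref.~\cite{MM} is included.

The Lagrangian ${\bf L}=\la B\wedge F\ra-\frac12\la B\wedge\Lambda B\ra$ gives the equations $F=\Lambda B$ and $DB=0$. A {\it tangent vector} at a solution is a solution $(a,b)=(\delta A,\delta B)$ of
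\begin{equation}\label{lin}
Da=\Lambda b\,,\qquad Db=[B\wedge a]\,.
\end{equation}
The presymplectic structure is
\begin{equation}\label{Omega}
\Omega(\delta_1,\delta_2)=\int_\Sigma\big(\la b_1\wedge a_2\ra-\la b_2\wedge a_1\ra\big)\,.
\end{equation}
A tangent vector is a {\it degenerate direction} if it is $\Omega$-orthogonal to all tangent vectors.

\subsection{Gauge transformations and boundary charges}

The gauge transformations have a 0-form $\ep$ and a 1-form $\chi$ as parameters,
\begin{equation}\label{gauge}
\delta_{\ep,\chi}A=D\ep+\Lambda\chi\,,\qquad \delta_{\ep,\chi}B=[B,\ep]+D\chi\,.
\end{equation}
Equation (\ref{lin}) implies $d\la\ep,b\ra=\la b\wedge D\ep\ra-\la[B,\ep]\wedge a\ra$ and $d\la\chi\wedge a\ra=\la D\chi\wedge a\ra-\la b\wedge\Lambda\chi\ra$. Therefore \cite{MM}
\begin{equation}\label{flux}
\Omega(\delta,\delta_{\ep,\chi})=\oint_{\partial\Sigma}\big(\la\ep,b\ra-\la\chi\wedge a\ra\big)\,.
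\end{equation}

{\it Degenerate directions}: For $\Lambda=0$ the connection is flat, and we can use two standard facts about the cohomology of $D$.

(i) If a closed $k$-form $u$ on $\Sigma$, $k=1,2$, satisfies $\int\la v\wedge u\ra=0$ for all closed $v$, then $u=D\beta$ with $\beta$ pulling back to zero on $\partial\Sigma$. Indeed, taking $v$ exact shows that $u$ pulls back to zero, and its relative class then vanishes by Poincar\'e--Lefschetz duality.

(ii) Since ${\cal M}$ retracts onto $\Sigma$, a closed form on ${\cal M}$ that pulls back to zero on $\Sigma$ is $D$ of a form that also pulls back to zero.

{\it Proposition 1}: Let $\Lambda=0$. At every solution, the degenerate directions are exactly the $\delta_{\ep,\chi}$ whose parameters pull back to zero on $\partial\Sigma$.

{\it Proof}: These directions are degenerate by Eq.~(\ref{flux}). For the converse it is enough to work on $\Sigma$. In fact, a solution of Eq.~(\ref{lin}) on $\Sigma$ extends to ${\cal M}$: extend it arbitrarily, and use (ii) to correct first $a$ and then $b$. Also, if $(a,b)$ pulls back to zero on $\Sigma$, then (ii) gives $a=D\ep$ and $b-[B,\ep]=D\chi$, with parameters that pull back to zero on $\Sigma$.

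Let $(a,b)$ be degenerate. Pairing it with $(0,b')$, for $b'$ closed, and using (i) gives $a=D\ep$ with $\ep|_{\partial\Sigma}=0$. Subtracting $\delta_{\ep,0}$ leaves a degenerate direction $(0,\tilde b)$. Thus $\tilde b$ is closed, and $\int\la\tilde b\wedge a'\ra=0$ for every closed $a'$ such that $[B\wedge a']$ is exact.

If $\partial\Sigma\neq\emptyset$, every 3-form is exact, because $H^3(\Sigma)$ is dual to $H^0(\Sigma,\partial\Sigma)=0$. Then (i) gives $\tilde b=D\chi$ with $\chi$ as required. If $\partial\Sigma=\emptyset$, the form $[B\wedge a']$ is exact precisely when $\int\la[B,\ep_0]\wedge a'\ra=0$ for all $\ep_0$ with $D\ep_0=0$. These are finitely many linear conditions. Hence, for one such $\ep_0$, the form $\tilde b-[B,\ep_0]$ pairs to zero with all closed $a'$, and so it equals some $D\chi$. Then $(a,b)=\delta_{\ep+\ep_0,\chi}$. $\Box$

{\it Diffeomorphisms}: On solutions, ${\cal L}_\xi=\delta_{\ep,\chi}$ with $\ep=\xi\cdot A$ and $\chi=\xi\cdot B$. So ${\cal L}_\xi$ is degenerate at a given solution if and only if these parameters have the same pullback to $\partial\Sigma$ as a pair of parameters that leaves the solution fixed.

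{\it Charges}: From now on $S$ is a connected component of $\partial\Sigma$, and $\oint$ denotes integration over $S$. By Eq.~(\ref{flux}), its contribution to the Hamiltonian of $\delta_{\ep,\chi}$ is $J[\ep]-A[\chi]$, where
\begin{equation}
J[\ep]:=\oint\la\ep,B\ra\,,\qquad A[\chi]:=\oint\la\chi\wedge A\ra\,.
\end{equation}
The Poisson brackets $\{f,H\}=\delta_Hf$ follow from Eq.~(\ref{gauge}) \cite{GGGT,CC}. The corresponding commutators are
\begin{align}
\big[J[\ep],J[\ep']\big]&=-iJ\big[[\ep,\ep']\big]\,,\nonumber\\
\big[A[\chi],J[\ep]\big]&=iA\big[[\ep,\chi]\big]+i\oint\la\chi\wedge d\ep\ra\,,\label{CR}\\
\big[A[\chi],A[\chi']\big]&=-i\oint\la\chi\wedge\Lambda\chi'\ra\,.\nonumber
\end{align}

{\it Reducibility}: For any 0-form $\eta$, the parameters $(\ep,\chi)=(-\Lambda\eta,D\eta)$ act trivially on solutions. Inserted into Eq.~(\ref{flux}), they give the variation of the relation
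\begin{equation}\label{red}
J[\Lambda\eta]=F[\eta]:=-A[d\eta]+\frac12\oint\la\eta,[A\wedge A]\ra\,,
\end{equation}
which is the pullback of $F=\Lambda B$ to $S$.

\subsection{Representations of the boundary charges}

The quadratic term in Eq.~(\ref{red}) is an infinite sum over modes. Fix a metric on $S$, and let $P_N$ project 1-forms onto the eigenspaces of the Hodge Laplacian with eigenvalue at most $N$. It commutes with the Hodge star, and $P_N\chi\to\chi$ in $C^\infty$. Define $A_N$ by $\oint\la\chi\wedge A_N\ra=A[P_N\chi]$, and let $F_N[\eta]$ be $F[\eta]$ evaluated on $A_N$. There is no ordering ambiguity, because the commutator of two modes is symmetric in the Lie algebra indices.

A {\it module} is a nonzero complex vector space with operators $J[\ep]$ and $A[\chi]$ that are linear in the smooth parameters and obey Eq.~(\ref{CR}). It is {\it physical} if
\begin{equation}\label{phys}
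\lim_{N\to\infty}F_N[\eta]\,\psi=J[\Lambda\eta]\,\psi
\end{equation}
for all $\eta$ and $\psi$, in a sense specified in each case. On a flat torus one may restrict all parameters to trigonometric polynomials, as in Ref.~\cite{CCFL}. We call this the {\it finite-mode version}.

A {\it unitary representation} consists of self-adjoint operators $J[\ep]$ and $A[\chi]$ on a Hilbert space, with a common invariant core ${\cal D}$ that is a module. We also require the integrated relations: with $W(\chi)=e^{iA[\chi]}$ and $h=e^\ep$,
\begin{align}
W(\chi)W(\chi')&=e^{\frac i2\oint\la\chi\wedge\Lambda\chi'\ra}\,W(\chi+\chi')\,,\label{Weyl}\\
e^{iJ[\ep]}\,W(\chi)\,e^{-iJ[\ep]}&=e^{i\oint\la\chi\wedge h^{-1}dh\ra}\,W(h\chi h^{-1})\,.\label{cov}
\end{align}
The representation is physical if Eq.~(\ref{phys}) holds in norm for $\psi\in{\cal D}$.

{\it Proposition 2}: Let $\Lambda=0$. Every flat connection $A_0$ on $S$ determines a simple physical module, in which each sequence $F_N[\eta]\psi$ stays in a finite-dimensional subspace. In the finite-mode version, with $A_0$ a trigonometric polynomial, the sequence is zero for large $N$.

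{\it Proof}: Let ${\cal P}$ be the algebra of continuous polynomial functionals of a smooth connection on $S$. The $\delta_\ep:=\delta_{\ep,0}$ act on ${\cal P}$ as derivations, with $[\delta_\ep,\delta_{\ep'}]=\delta_{[\ep,\ep']}$. Consider the span of the linear forms
\begin{equation}
f\longmapsto(\delta_{\ep_1}\cdots\delta_{\ep_k}f)(A_0)\,,\qquad k\ge0\,.
\end{equation}
Set $(A[\chi]\psi)(f)=\psi(A[\chi]f)$ and $(J[\ep]\psi)(f)=i\psi(\delta_\ep f)$. By the Leibniz rule these operators preserve the span and obey Eq.~(\ref{CR}).

The same rule writes $F_N[\eta]\psi$ as a combination of finitely many fixed vectors, with coefficients of the form $(\delta_{\ep_1}\cdots\delta_{\ep_j}F_N[\eta])(A_0)$. These tend to the same expressions with $F$ in place of $F_N$, which vanish because $\delta_\ep F[\eta]=F[[\ep,\eta]]$ and $A_0$ is flat. For trigonometric polynomials the limit is reached at finite $N$.

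Finally, a vector $\psi\ne0$ is a combination of directional derivatives at $A_0$ along a finite-dimensional affine subspace. Suitable functions $A[\chi]-A_0[\chi]$ are coordinates on that subspace. Multiplying $\psi$ by the monomial dual to one of its highest derivatives gives a nonzero multiple of evaluation at $A_0$, which generates the module. $\Box$

{\it Unitary representations}: To obtain a Hilbert space we spread the states over the gauge orbit of $A_0$. Let ${\cal G}$ and ${\cal X}$ be the identity components of $C^\infty(S,G)$ and of the Sobolev group $H^8(S,G)$. If a measure $\mu$ on ${\cal X}$ is quasi-invariant under left multiplication by ${\cal G}$, then
\begin{equation}\label{U}
(U(h)\psi)(g)=\Big(\frac{d(h_*\mu)}{d\mu}(g)\Big)^{1/2}\psi(h^{-1}g)
\end{equation}
is a unitary action of ${\cal G}$ on $L^2(\mu)$. Let $n_1(x),\dots,n_d(x)$ be a basis of $\g$ that depends smoothly on $x\in S$. In Appendix A we construct a quasi-invariant probability measure with the following properties.

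\begin{enumerate}
\item[(a)] There is a dense $U$-invariant subspace ${\cal D}$ on which $t\mapsto U(e^{t\ep})\psi$ is differentiable. The derivative at $t=0$ lies in ${\cal D}$ and is linear and continuous in $\ep$. On the support of each $\psi\in{\cal D}$, both $g$ and $g^{-1}$ are bounded in $H^8$. Multiplication by $f$ and by $e^{if}$ preserves ${\cal D}$ for every real continuous polynomial $f$ in $(g,g^{-1})\in H^8\times H^8$.
\item[(b)] Every ${\cal G}$-invariant element of $L^\infty(\mu)$ is constant.
\item[(c)] For almost every $g$, the form $g^{-1}dg$ equals $\beta\,n_1$ modulo $H^8$, where the scalar 1-form $\beta$ is not of class $H^8$ on any disk.
\end{enumerate}

Property (c) lets us recover $g$ from the transformed connection, even when $A_0$ has a noncompact stabilizer.

{\it Proposition 3}: Let $\Lambda=0$. For every flat connection $A_0$ on $S$ there is an irreducible physical unitary representation in which the connection takes values in the ${\cal X}$-orbit of $A_0$. Flat connections that are not related by ${\cal G}$ give inequivalent representations.

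{\it Proof}: After a transformation in ${\cal G}$ we may assume that $A_0=0$ on a disk $O$. Fix a basis $v_1,\dots,v_d$ of $\g$. Choose the frame so that $n_1$ takes each of the values $v_1,\dots,v_d$ and $v_1+\dots+v_d$ somewhere in $O$. This is possible because $GL^+(\g)$ is connected and transitive on nonzero vectors.

Put $A_g=gA_0g^{-1}-dg\,g^{-1}$. Let $A[\chi]$ be multiplication by $\oint\la\chi\wedge A_g\ra$, and define $J[\ep]$ by $U(e^{t\ep})=e^{itJ[\ep]}$. Equation (\ref{Weyl}) is immediate, and Eq.~(\ref{cov}) follows from $A_{h^{-1}g}=h^{-1}A_gh+h^{-1}dh$. By (a), ${\cal D}$ lies in the domain of each generator and is invariant under its one-parameter group, so it is a core \cite{ReedSimon}. Differentiating matrix elements of the group relations between vectors of ${\cal D}$ gives Eq.~(\ref{CR}).

The operator $F_N[\eta]$ multiplies by $\oint\la\eta,F(P_NA_g)\ra$. On the support of $\psi\in{\cal D}$ the connections $A_g$ are flat and bounded in $H^7$. The multiplier therefore tends to zero uniformly there, which proves Eq.~(\ref{phys}).

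To prove irreducibility, suppose that $g$ and $g'$ both have property (c) and that $A_g=A_{g'}$. Then $z=g^{-1}g'$ obeys $dz=zA_0-A_0z$. So $z$ is smooth, and it is constant on $O$. We have
\begin{equation}
g'^{-1}dg'=z^{-1}(g^{-1}dg)z+z^{-1}dz\,.
\end{equation}
Hence $\beta$ times the component of $z^{-1}n_1z$ along $n_a$ is in $H^8$ for each $a\geq2$. These components are smooth, so (c) forces them to vanish. By the choice of $n_1$, conjugation by $z|_O$ has $v_1,\dots,v_d$ and their sum as eigenvectors. It is therefore a scalar automorphism of $\g$, that is, the identity. Thus $z=1$ on $O$, and by its differential equation $z=1$ everywhere.

It follows that countably many of the functions $\oint\la\chi\wedge A_g\ra$ separate the points of a Borel set of full measure. By the Lusin--Souslin theorem they generate its Borel $\sigma$-algebra. Hence the $W(\chi)$ generate the maximal Abelian algebra $L^\infty(\mu)$. An operator commuting with the representation is then multiplication by an invariant function, which is constant by (b).

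An $H^8$ gauge transformation between smooth connections is smooth. So connections that are not related by ${\cal G}$ have disjoint ${\cal X}$-orbits, and the joint spectral measures of the $A[\chi]$ are mutually singular. $\Box$

\section{BF theory plus a cosmological constant}\label{Cosmo}

Let now $\Lambda\neq0$.

{\it Degenerate directions}: The solutions are the pairs $(A,\Lambda^{-1}F)$ with $A$ arbitrary, and the tangent vectors are the pairs $(a,\Lambda^{-1}Da)$. By Stokes' theorem, Eq.~(\ref{Omega}) becomes the Atiyah--Bott form \cite{AB} (compare Ref.~\cite{Lang}),
\begin{equation}\label{AB}
\Omega(\delta_1,\delta_2)=\oint_{\partial\Sigma}\la\Lambda^{-1}a_1\wedge a_2\ra\,.
\end{equation}
A tangent vector is thus degenerate if and only if $a$ pulls back to zero on $\partial\Sigma$. Since it equals $\delta_{0,\chi}$ with $\chi=\Lambda^{-1}a$, the conclusion of Proposition 1 also holds for $\Lambda\ne0$.

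{\it Fock modules}: Split the complexified $\g$-valued 1-forms on $S$ into the eigenspaces $V_+$ and $V_-$ of the Hodge star. Both are invariant under the pointwise adjoint action. Both are isotropic for $\oint\la\chi\wedge\Lambda\chi'\ra$, which pairs them nondegenerately.

On the symmetric algebra ${\rm Sym}\,V_+$, let $A[\chi_+]$ be multiplication by $\chi_+\in V_+$. For $\chi_-\in V_-$, let $A[\chi_-]$ be the derivation that sends $\chi_+$ to $-i\oint\la\chi_-\wedge\Lambda\chi_+\ra$. Let $\Gamma(\ep)$ be the derivation that sends $\chi_+$ to $[\ep,\chi_+]$, and define
\begin{equation}\label{JFock}
J[\ep]=-i\Gamma(\ep)-A[\Lambda^{-1}d\ep]\,.
\end{equation}

{\it Proposition 4}: ${\rm Sym}\,V_+$ is a simple physical module, the limit in Eq.~(\ref{phys}) being taken in the $C^\infty$ topology of the many-particle wave functions. In the finite-mode version the limit is reached at finite $N$. If $\g$ is compact, the module is the core of an irreducible physical unitary representation.

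{\it Proof}: The third line of Eq.~(\ref{CR}) holds by construction. The second follows from $[\Gamma(\ep),A[\chi]]=A[[\ep,\chi]]$. For the first,
\begin{equation}
\big[J[\ep],J[\ep']\big]=-\Gamma([\ep,\ep'])+iA\big[\Lambda^{-1}d[\ep,\ep']\big]-i\oint\la\Lambda^{-1}d\ep\wedge d\ep'\ra\,,
\end{equation}
and the integral vanishes because $S$ is closed. The $A[\chi_-]$ lower any nonzero vector to a nonzero multiple of $1$, from which the $A[\chi_+]$ generate everything. So the module is simple, and any operator commuting with all the $A[\chi]$ is a scalar.

Put $\ep=\Lambda\eta$ and $q_N=\frac12\oint\la\eta,[A_N\wedge A_N]\ra$. Let $\Gamma_N$ be the derivation induced by $P_N\ad_\ep P_N$. Since $[A[\chi],A_N]=i\Lambda P_N\chi$,
\begin{equation}
\big[A[\chi],q_N\big]=iA\big[P_N[\ep,P_N\chi]\big]=\big[A[\chi],-i\Gamma_N\big]\,.
\end{equation}
Hence $q_N+i\Gamma_N$ is a scalar, equal to the constant term of $q_N1$. That term contracts the structure constants with the symmetric tensor $\Lambda$, so it is zero. Therefore
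\begin{equation}
F_N[\eta]=-i\Gamma_N-A[P_Nd\eta]\,,
\end{equation}
which converges to $J[\Lambda\eta]$ in the stated senses.

Let $\g$ be compact, so that $\Lambda$ is a real number. Take for $V_+$ the $(1,0)$-forms if $\Lambda>0$ and the $(0,1)$-forms if $\Lambda<0$. Then $-i\Lambda\oint\la\bar\chi_+\wedge\chi_+\ra$ is positive definite. The completion of ${\rm Sym}\,V_+$ is a Fock space, on which the $W(\chi)$ obey Eq.~(\ref{Weyl}) and act irreducibly.

Each charge raises the particle number by at most one, and has norm $O(n+1)$ on vectors with at most $n$ particles. So ${\rm Sym}\,V_+$ consists of analytic vectors and is a core \cite{ReedSimon}. The pointwise action of $h\in{\cal G}$ on $V_+$ is unitary. Call its second quantization $\hat h$ and set
\begin{equation}
U(h)=W(-\Lambda^{-1}dh\,h^{-1})\,\hat h\,.
\end{equation}
By Eq.~(\ref{Weyl}), $U$ is a projective representation, and conjugating $W(\chi)$ by $U(h)$ gives the right-hand side of Eq.~(\ref{cov}). Along $h=e^{t\ep}$ the multiplier is smooth, so it can be removed by a phase $1+O(t^2)$. The resulting one-parameter group has derivative $iJ[\ep]$ on the core, and therefore equals $e^{itJ[\ep]}$. $\Box$

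{\it Noncompact Lie algebras}: The Hermitian form used above is indefinite when $\g$ is not compact. We now show that no other representation can replace it. In any unitary representation, let ${\cal W}$ be the von Neumann algebra generated by the $W(\chi)$.

{\it Proposition 5}: Suppose that, for a given $\ep$, there are symmetric polynomials $f_N$ in the operators $A[\chi]$ such that $f_N\psi\to J[\ep]\psi$ weakly for all $\psi\in{\cal D}$. Then $e^{itJ[\ep]}\in{\cal W}$ for all $t$.

{\it Proof}: Let $u$ be a unitary operator commuting with ${\cal W}$. It preserves the domain of each $A[\chi]$ and commutes with it. So $(f_N\phi,u\psi)=(\phi,uf_N\psi)$ for $\phi,\psi\in{\cal D}$, and in the limit
\begin{equation}
(J[\ep]\phi,u\psi)=(\phi,uJ[\ep]\psi)\,.
\end{equation}
Since ${\cal D}$ is a core, $u$ commutes with the self-adjoint operator $J[\ep]$, and hence with $e^{itJ[\ep]}$. The bicommutant theorem gives the claim. $\Box$

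In a physical representation the hypothesis holds for every $\ep$, with $f_N=F_N[\Lambda^{-1}\ep]$. The next proposition therefore excludes such representations.

{\it Proposition 6}: Let $\Lambda\ne0$, let $\g$ be noncompact, and let $O\subset S$ be open and nonempty. In every unitary representation there is an $\ep$ supported in $O$ such that $e^{iJ[\ep]}$ does not commute with the center of ${\cal W}$. In particular, $e^{iJ[\ep]}\notin{\cal W}$.

{\it Proof}: Being simple and noncompact, $\g$ contains a subalgebra $\mathfrak s\cong\mathfrak{sl}(2,\mathbb R)$, with standard basis $X_+,X_0,X_-$. Take a smooth function $f$ supported in $O$ and equal to $1$ on a disk $O'$. Put $U_\pm(t)=e^{iJ[tfX_\pm]}$, and suppose that all these operators commute with the center of ${\cal W}$. We will construct an invariant probability measure on the projective plane $\mathbb P$ of $\mathfrak s^*$.

(1) {\it The direction of one mode}. Let $\alpha\neq0$ be a real scalar 1-form supported in $O'$. Because $\alpha\wedge\alpha=0$, the map $v\mapsto W(\alpha v)$ is a continuous unitary representation of the additive group $\mathfrak s$. Thus
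\begin{equation}
W(\alpha v)=\int_{\mathfrak s^*}e^{ip(v)}\,dE_\alpha(p)\,,
\end{equation}
where $E_\alpha$ is a spectral measure with values in ${\cal W}$. By Eq.~(\ref{Weyl}), conjugation by $W(\chi)$ multiplies $W(\alpha v)$ by $e^{ip_{\chi,\alpha}(v)}$, where
\begin{equation}
p_{\chi,\alpha}(v)=\oint\la\chi\wedge\alpha\,\Lambda v\ra\,.
\end{equation}
In other words, it translates $E_\alpha$. Since $\Lambda$ is invertible, $p_{\chi,\alpha}\neq0$ for some $\chi$. The projections $W(t\chi)E_\alpha(\{0\})W(-t\chi)$ are then orthogonal to $E_\alpha(\{0\})$ for $t\ne0$, and they converge strongly to it as $t\to0$. Hence $E_\alpha(\{0\})=0$, and
\begin{equation}
Z_\alpha(\varphi):=\int\varphi([p])\,dE_\alpha(p)
\end{equation}
defines a positive unital linear map from $C(\mathbb P)$ to ${\cal W}$. The gauge transformations $e^{tfX_\pm}$ are constant on the support of $\alpha$, so Eq.~(\ref{cov}) gives
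\begin{equation}\label{equi}
U_\pm(t)Z_\alpha(\varphi)U_\pm(t)^{-1}=Z_\alpha(\varphi\circ u^t_\pm)\,,\qquad u^t_\pm[p]:=[p\circ e^{t\ad X_\pm}]\,.
\end{equation}

(2) {\it Passage to the center}. Let $I$ be a finite set of test forms $\chi$. The equations $p_{\chi,\alpha}=0$, $\chi\in I$, are finitely many linear conditions on $\alpha$. So they have a solution $\alpha_I\neq0$ supported in $O'$, and $Z_{\alpha_I}(\varphi)$ commutes with $W(\chi)$ for all $\chi\in I$.

Order the sets $I$ by inclusion, and fix an ultrafilter containing all tails of this directed set. The operators $Z_{\alpha_I}(\varphi)$ have norm at most $\sup|\varphi|$, so they have a weak limit $Z(\varphi)\in{\cal W}$ along the ultrafilter. The map $Z$ is linear, positive, and unital, and it obeys Eq.~(\ref{equi}). Each $\chi$ eventually belongs to $I$, so $Z(\varphi)$ commutes with every $W(\chi)$. Thus $Z(\varphi)$ is in the center of ${\cal W}$.

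(3) {\it The contradiction}. By our assumption and Eq.~(\ref{equi}), $Z(\varphi\circ u^t_\pm)=Z(\varphi)$. For a unit vector $\psi$, the formula $\int\varphi\,dm=(\psi,Z(\varphi)\psi)$ therefore defines a probability measure $m$ on $\mathbb P$ that is invariant under both flows $u_\pm^t$.

For $p\neq0$, the expression $p\circ e^{t\ad X_\pm}$ is a polynomial in $t$. Its leading coefficient annihilates $[X_\pm,\mathfrak s]={\rm span}(X_\pm,X_0)$. So, as $t\to\infty$, every point of $\mathbb P$ flows to the point $x_\pm$ given by the annihilator of that plane. Invariance and dominated convergence give $m=\delta_{x_+}$ and also $m=\delta_{x_-}$. This is impossible, since $x_+\ne x_-$. $\Box$

Three comments delimit this result.
\begin{enumerate}
\item Equation (\ref{red}) cannot be imposed even on a small disk. Punctures, or a change of bundle, therefore do not help. By Proposition 5, neither do other polynomial regulators or counterterms built from $A$.
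\item The proof applies to any real Lie algebra that has a nondegenerate invariant symmetric form and contains $\mathfrak{sl}(2,\mathbb R)$, provided $\Lambda$ is invertible.
\item The obstruction comes from reducibility, since Eqs.~(\ref{Weyl}) and (\ref{cov}) alone can always be satisfied. Let $W_0$ be any Fock representation of Eq.~(\ref{Weyl}) on a Hilbert space ${\cal H}_0$. On $L^2(\mu;{\cal H}_0)$ keep the action (\ref{U}), and let $W(\chi)$ act over the point $g$ as $e^{-i\oint\la\chi\wedge dg\,g^{-1}\ra}W_0(g^{-1}\chi g)$. Both relations follow by substitution.
\end{enumerate}

\section{BF theory plus the second Chern character}\label{Chern}

Finally, add the term $\frac12\la F\wedge\theta F\ra$ to the Lagrangian, where $\theta$ is a coupling of the same kind as $\Lambda$. For $\mathfrak{so}(3,1)$ this covers both the Pontryagin and the Euler terms. The solutions do not change, and the presymplectic potential becomes $\la(B+\theta F)\wedge\delta A\ra$ \cite{MM,Mont}. On solutions,
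\begin{equation}
B+\theta F=\nu B\,,\qquad \nu:=1+\theta\Lambda\,.
\end{equation}
So $\Omega$ is given by Eq.~(\ref{Omega}) with $b$ replaced by $\nu b$. For $\Lambda=0$ nothing changes, as found in Ref.~\cite{MM}. For $\nu=0$ the form $\Omega$ vanishes.

{\it Degenerate directions}: If $\nu\ne0$, then $\la\nu\,\cdot\,,\cdot\ra$ is again a nondegenerate invariant symmetric form. The proof of Proposition 1 and the derivation of Eq.~(\ref{AB}) used no other property of the form, so the degenerate directions are unchanged.

{\it Charges}: The Hamiltonian of $\delta_{\ep,\chi}$ is now $J[\ep]-A[\nu\chi]$, with $J[\ep]=\oint\la\ep,\nu B\ra$. Thus $A[\chi]$ generates $\delta A=-\Lambda\nu^{-1}\chi$, and the boundary relation reads $F=\Lambda\nu^{-1}(\nu B)$. Equations (\ref{CR}) and (\ref{red}) keep their form under the replacement
\begin{equation}
\Lambda\longrightarrow\Lambda\,(1+\theta\Lambda)^{-1}\,.
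\end{equation}
This coupling vanishes only if $\Lambda$ does. Propositions 1--6 therefore give the following.

{\it Theorem}: Consider four-dimensional BF theory with a real simple Lie algebra $\g$ and couplings such that $1+\theta\Lambda\neq0$.
\begin{enumerate}
\item At every solution, the degenerate directions are exactly the gauge transformations whose parameters pull back to zero on $\partial\Sigma$.
\item On every closed connected oriented surface, the boundary charges have a simple physical module.
\item On every such surface, they have a physical unitary representation if and only if $\Lambda=0$ or $\g$ is compact. In these cases the representation can be chosen irreducible.
\end{enumerate}

\section{Conclusions and perspectives}

The reducibility of four-dimensional BF theory decides whether its boundary symmetry can be quantized unitarily. For $\Lambda=0$ the relation (\ref{red}) only confines a commuting connection to flat values, and this is compatible with unitarity for any simple Lie algebra. For $\Lambda\neq0$ it makes the generators of internal rotations functions of the connection, and this is possible only in the compact case. The second Chern character rescales the coupling and cannot remove the obstruction, except at the critical value where there are no boundary charges left.

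The nonexistence statement concerns representations that obey the integrated relations (\ref{Weyl}) and (\ref{cov}). It says nothing about symmetric operators that fail to integrate, or about polymer representations, in which $A[\chi]$ is not an operator. We have not classified the physical representations, and we have not addressed their covariance under diffeomorphisms of $S$ or the gluing formula proposed in Ref.~\cite{CCFL}. In BF gravity the equation $F=\Lambda B$ acquires a Weyl curvature term, so the hypothesis of Proposition 5 need not hold. Proposition 6 does not use that equation. It shows that, in any Lorentzian corner theory obeying Eqs.~(\ref{Weyl}) and (\ref{cov}) with $\Lambda\ne0$, the connection cannot act irreducibly.

\appendix

\section{A quasi-invariant measure on the boundary gauge group}

Following the idea of Ref.~\cite{Shav}, we look for a chart of ${\cal X}$ in which left multiplication is the identity plus a much smoother term. We then transport a Gaussian measure through that chart.

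(1) {\it A paraproduct}: For matrix-valued functions on the 2-torus, define
\begin{equation}
T_0(a,b)=\sum_{2|p|<|n|}a_p\,b_n\,e^{i(p+n)\cdot x}
\end{equation}
in terms of Fourier coefficients (compare Ref.~\cite{Bony}). Cover $S$ by finitely many charts, identified with open subsets of the torus. Take a partition of unity $\vartheta_k$ and cutoffs $\rho_k$, supported in the charts, with $\rho_k=1$ near the support of $\vartheta_k$. Set
\begin{align}
T(a,b)&=\sum_k\vartheta_k\,T_0(\rho_ka,\rho_kb)\,,\nonumber\\
C(a,c,b)&=T(a,cb)-T(ac,b)\,,\\
Kb&=T(1,b)-T(b,1)-b\,.\nonumber
\end{align}

{\it Proposition 7}: The maps $T(a,b)$ and $dT(a,b)-a\,db$ are bounded from $H^8\times H^8$ to $H^8$. The map $K$ is bounded from $H^8$ to $H^{14}$, and $C$ is bounded from $H^8\times H^{14}\times H^8$ to $H^{14}$.

{\it Proof}: Since $\sum_k\vartheta_k=1$ and $\rho_k=1$ near the support of $\vartheta_k$, each estimate reduces to one on the torus. Write $\la p\ra=1+|p|$. We use Young's inequality $\ell^1*\ell^2\subset\ell^2$ and the bound $\sum_p\la p\ra^r|a_p|\lesssim\|a\|_{H^{r+2}}$.

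For $T_0$ we have $\la p+n\ra^8\lesssim\la n\ra^8$. The multiplier of $dT_0(a,b)-a\,db$ is $ip$ if $2|p|<|n|$, and $-in$ otherwise. Its modulus is at most $2\min(|p|,|n|)$. After multiplication by $\la p+n\ra^8$ it is therefore $\lesssim\la p\ra\la n\ra^8+\la p\ra^8\la n\ra$.

In $T_0(\rho b,\rho)$ and in $T_0(\rho,\rho b)-\rho^2b$, the output frequency is at most three times the frequency of the smooth factor $\rho$. This proves the bound for $K$.

For $C$, the term $a_pc_qb_n$ has the multiplier
\begin{equation}
\tau={\bf 1}\big[\,2|p|<|q+n|\,\big]-{\bf 1}\big[\,2|p+q|<|n|\,\big]\,.
\end{equation}
Let $m=\max(|p|,|n|)$, and suppose that $|q|$ and $\min(|p|,|n|)$ are both less than $m/10$. If $|n|=m$ both indicators equal $1$, and if $|p|=m$ both vanish. So wherever $\tau\ne0$, one of $|q|$ and $\min(|p|,|n|)$ is at least $m/10$, and
\begin{equation}
\la p+q+n\ra^{14}\lesssim\la q\ra^{14}+\la p\ra^6\la n\ra^8\,.
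\end{equation}
In the first term put $c$ in $\ell^2$, in the second put $b$ in $\ell^2$, and put the other factors in $\ell^1$. $\Box$

(2) {\it The chart}: Let $\pi$ be a linear projection of matrices onto $\g$. Define $\Phi:{\cal X}\to H^8(S,\g)$ by
\begin{equation}
\Phi(g)=\pi\big[T(g^{-1},g)-T(1,1)-K(g-1)\big]\,.
\end{equation}
Then $\Phi(1)=0$, and by the definition of $K$ the derivative of $\Phi$ at $1$ is the identity. The map $\ep\mapsto\Phi(e^\ep)$ extends holomorphically to the complexification. Apply the inverse function theorem and the Cauchy estimates. They give an open ball ${\cal B}$ about $0$ and a neighborhood ${\cal N}$ of $1$ such that $\Phi:{\cal N}\to{\cal B}$ has an inverse $g(w)$, with $g(w)$ and $g(w)^{-1}$ of class $C_b^\infty$. Here $C_b^\infty$ means smooth and bounded, with every derivative bounded.

For $h\in{\cal G}$,
\begin{equation}\label{shift}
\Phi(hg)-\Phi(g)=-\pi\big[C(g^{-1},h^{-1},hg)+K(hg-g)\big]\,.
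\end{equation}
By Proposition 7, this is a smooth function of $g$ with values in $H^{14}$. Similarly, the vector field $g\mapsto\ep g$ reads, in the chart,
\begin{equation}
Y_\ep(w)=L(w)\ep:=\pi\big[C(g^{-1},\ep,g)-K(\ep g)\big]\,,\qquad g=g(w)\,.
\end{equation}
The map $L$ is $C_b^\infty$ with values in the bounded operators on $H^{14}(S,\g)$, and $L(0)=1$. We shrink ${\cal B}$ so that $\|L(w)-1\|\le1/2$. Then $L^{-1}$ is $C_b^\infty$ as well.

(3) {\it The measure}: Let $\phi_j$ be an orthonormal eigenbasis of $\ell=(1+\Delta)^{1/2}$ on functions. Its eigenvalues $\ell_j$ are comparable to $j^{1/2}$. Write $w=\sum_aw^an_a$, and give $H^r$ the squared norm $\sum_a\|\ell^rw^a\|_{L^2}^2$. Let $\gamma$ be the law of
\begin{equation}
w^1=\sum_j\xi_{1j}\,\ell_j^{-10}\phi_j\,,\qquad w^a=\sum_j\xi_{aj}\,\ell_j^{-11}\phi_j\quad(a\ge2)\,,
\end{equation}
where the $\xi_{aj}$ are independent standard normal variables. This is a Gaussian measure on $H^8$ with full support. Its covariance $Q$ equals $\ell^{-4}$ on the first component and $\ell^{-6}$ on the others. So $Q$ is of trace class, and $Q^{-1}$ maps $H^{14}$ boundedly into $H^8$.

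We use the Gaussian change of variables theorem \cite{Kuo,Bogachev} in the following form. Let $\Psi(w)=w+R(w)$ be a diffeomorphism between open subsets of $H^8$, with $Q^{-1}R$ a $C^1$ map into $H^8$. Then $\gamma(\Psi(Z))=\int_Zj\,d\gamma$ for Borel subsets $Z$ of its domain, where
\begin{equation}\label{jac}
j(w)=|\det(1+R'(w))|\,\exp\Big[-(Q^{-1}R,w)-\tfrac12(Q^{-1}R,R)\Big]\,.
\end{equation}
The inner products are those of $H^8$, and $\det$ is the Fredholm determinant.

Let $\mu_0$ be the image of $\gamma|_{\cal B}$ on ${\cal N}$. By Eqs.~(\ref{shift}) and (\ref{jac}), the measures $h_*\mu_0$ and $h'_*\mu_0$ are equivalent on $h{\cal N}\cap h'{\cal N}$ for all $h,h'\in{\cal G}$. Choose a sequence $h_k\in{\cal G}$ that is dense in ${\cal X}$, so that the sets $h_k{\cal N}$ cover ${\cal X}$. Let $\mu$ be the normalization of $\sum_k2^{-k}(h_k)_*\mu_0$. Then $\mu$ is equivalent to $h_*\mu_0$ on $h{\cal N}$ for every $h\in{\cal G}$, and so it is quasi-invariant.

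(4) {\it Proof of property (a)}: Identify $L^2({\cal N},\mu)$ with $L^2({\cal B},\gamma)$, using the square root of the Radon--Nikodym derivative. Let ${\cal D}_0$ consist of the $C_b^\infty$ functions supported in some smaller concentric ball. It contains the products of radial cutoffs with cylindrical $C_b^\infty$ functions, so it is dense in $L^2({\cal B},\gamma)$. The span ${\cal D}$ of the spaces $U(h){\cal D}_0$ is therefore dense in $L^2(\mu)$.

The field $Y_\ep$ is bounded, so its flow $\Psi_t$ keeps any smaller ball inside ${\cal B}$ for a uniform time. For $\psi\in{\cal D}_0$ and small $t$ we thus have $U(e^{t\ep})\psi=j_{-t}^{1/2}\,\psi\circ\Psi_{-t}$, with $j_{-t}$ given by Eq.~(\ref{jac}). By Eq.~(\ref{shift}), the first two $t$-derivatives of this expression are bounded uniformly in $w$. It is therefore differentiable in norm, and
\begin{equation}\label{gen}
\frac{d}{dt}U(e^{t\ep})\psi\Big|_{t=0}=-\psi'Y_\ep-\tfrac12\psi\dv Y_\ep\,,\qquad \dv Y:={\rm tr}\,Y'-(Q^{-1}Y,w)\,.
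\end{equation}
The right-hand side lies in ${\cal D}_0$ and is linear and continuous in $\ep\in H^{14}$. The identity $U(e^{t\ep})U(h)=U(h)U(e^{th^{-1}\ep h})$ extends these conclusions to ${\cal D}$. Continuous polynomials in $(g,g^{-1})$ are $C_b^\infty$ in the chart, and their class is invariant under left translations. This gives the rest of (a).

(5) {\it Proof of property (b)}: Let $f$ be real, bounded, and invariant. Then $(U(h)\psi,fU(h)\psi_1)$ does not depend on $h$. Take $\psi,\psi_1\in{\cal D}_0$ real, with $\psi_1=1$ on the support of $\psi$. Equation (\ref{gen}) gives
\begin{equation}\label{weak}
\int f\,\dv(\psi Y_\ep)\,d\gamma=0
\end{equation}
for all smooth $\ep$ and all $\psi\in{\cal D}_0$.

Let $e_i$ be the vectors $\phi_jn_a$, normalized in $H^8$, and let $Qe_i=q_ie_i$. They are smooth and are also orthogonal in $H^{14}$. Let $\Pi_m$ project onto the first $m$ of them. For fixed $i$, the vector field
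\begin{equation}
Y^{(m)}(w)=\psi(w)\,L(w)\,\Pi_m\,L(w)^{-1}e_i
\end{equation}
is a finite sum of fields of the kind appearing in Eq.~(\ref{weak}). As $m\to\infty$, this field and its directional derivatives converge pointwise in $H^{14}$ to those of $\psi e_i$, with uniform bounds. We also have ${\rm tr}\,Y'=\sum_kq_k(Q^{-1}Y'e_k,e_k)$ with $\sum_kq_k<\infty$. Dominated convergence then yields
\begin{equation}
\int f\,\dv(\psi e_i)\,d\gamma=0\,.
\end{equation}

Write $w=(x,y)$ with $x=\Pi_mw$, and let $i\le m$. Take for $\psi$ the products of a radial cutoff, a function of $x$, and a cylindrical function of $y$. The first two factors can be taken from countable families that exhaust ${\cal B}$ and are $C^1$-dense, respectively. By Fubini's theorem, for almost every $y$ the distributional gradient of $f(\cdot,y)$ vanishes on the slice of ${\cal B}$, which is a ball. So $f$ agrees almost everywhere on ${\cal B}$ with a function $f_m$ that does not depend on the first $m$ coordinates. The function $\limsup_mf_m$ is constant almost everywhere, by Kolmogorov's zero--one law. Hence $f$ is constant on ${\cal N}$, and by invariance it has the same value on each $h_k{\cal N}$.

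(6) {\it Proof of property (c)}: For $a\ge2$ we have $w^a\in H^9$ almost surely, because $\sum_j\ell_j^{-4}<\infty$. Suppose that $w^1$ were of class $H^9$ on a disk $O$ with positive probability. By the Gaussian zero--one law and Fernique's theorem \cite{Bogachev}, its squared $H^9(O)$ norm would have finite mean. The restriction map $H^{10}(S)\to H^9(O)$ would then be Hilbert--Schmidt. This is false, since its singular values are comparable to $j^{-1/2}$. Using a countable base of disks, we find that almost surely $dw^1$ is not of class $H^8$ on any disk.

By Proposition 7, $g^{-1}dg$ equals $d\Phi(g)$ modulo $H^8$. It therefore equals $dw^1\,n_1$ modulo $H^8$ for $\mu_0$-almost every $g$. Finally, for $h\in{\cal G}$,
\begin{equation}
(hg)^{-1}d(hg)-g^{-1}dg=g^{-1}(h^{-1}dh)g\in H^8\,.
\end{equation}
So (c) holds for every $h_*\mu_0$, and hence for $\mu$.

\end{document}
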